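\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Dem}{Dem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sref}{\mathcal{S}}
\newcommand{\wo}{w_\circ}
\newcommand{\Cp}{\mathcal{C}^+}
\newcommand{\Ep}{\mathcal{E}^+}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\BP}{\mathcal{B}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\Rt}{\mathsf{R}}
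\newcommand{\bv}{\mathsf{b}}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\title[Bruhat cones, root configurations and flips]{Bruhat cones, root configurations and flips: a short proof of the Jahn--Stump theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Jahn and Stump that the cones over the root configurations of a subword complex intersect in a Bruhat cone.
  The proof applies to all finite Coxeter groups and uses only flips and textbook properties of reduced words.
  It also yields the local cones and the nesting of brick polyhedra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper gives an elementary proof of the description of Bruhat cones by root configurations.
Let $(W,\sref)$ be a finite Coxeter system, let~$\Q$ be a word in~$\sref$ with Demazure product $\Dem(\Q)$, and let $w \leq \Dem(\Q)$.
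Jahn and Stump proved in~\cite[Theorem~3.1]{JS} that
\[
  \Cp(w,\Dem(\Q)) = \bigcap_I \cone\Rt(I).
\]
The cone on the left, which goes back to Dyer~\cite{Dyer}, is spanned by the roots labelling the atoms of the Bruhat interval $[w,\Dem(\Q)]$.
On the right, $I$ runs through the facets of the subword complex $\SC(\Q,w)$ of Knutson and Miller~\cite{KM}, and $\Rt(I)$ is the root configuration from~\cite{CLS,PS}.

\medskip

The proof in~\cite{JS}, the only one we are aware of, has two separate parts.
For the inclusion~$\subseteq$, Dyer's structural results and an analysis in rank two lead to containments between Bruhat cones, which feed an induction on the length of~$\Q$.
For the inclusion~$\supseteq$, a facet is built by an algorithm with six cases, whose correctness takes a further induction.

\medskip

We need neither Dyer's results, nor the containments, nor the algorithm.
Both inclusions come from one maximum principle: a facet whose root configuration lies in a half-space $\{f \geq 0\}$ is $f$-maximal in each of its prefixes.
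The Bruhat interval is brought in by appending to~$\Q$ a reduced word for $w^{-1}\wo$.
This keeps the root configuration of every facet of $\SC(\Q,w)$, and it turns every atom of the interval into a prefix of a competing facet.

\medskip

Several ingredients are known.
A positive system contains the root configuration of at most one facet.
In~\cite[Proposition~4.12]{JS} this is a consequence of the theory of Bruhat cones.
It is also part of a theorem of Bergeron, Cartier, Ceballos and Pilaud~\cite[Theorem~B]{BCCP}, and we prove it by their method of descending in weak order while flipping the last occurrence of a root; compare also~\cite[Lemma~5.3]{PS}.
Pilaud and Stump~\cite[Section~4]{PS} showed that locally optimal brick vectors are globally optimal in the spherical root-independent case.
Li~\cite[Section~3]{Li} derives such a statement from uniqueness by wall-crossing, provided that each facet carries a basis.
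Optimizing all prefixes at once is related to the Minkowski decompositions of brick polytopes in~\cite{PS} and in the work of Gandhi and Udell~\cite{GU}.
Completing a word to the longest element was used by Ceballos, Labb\'e and Stump~\cite[Theorem~3.7]{CLS} for spherical complexes, and it appears in Escobar's resolutions of Richardson varieties~\cite{Escobar}.
Our contribution is to combine these ideas so that the cone equality follows from uniqueness, which reverses the order of the argument in~\cite{JS}.

\medskip

Section~\ref{sec:background} lists the four textbook facts on which the proof rests and derives the flip rule from them.
Section~\ref{sec:cones} contains the proof.
\begin{itemize}
  \item Lemma~\ref{lem:unique} is the uniqueness statement.
  \item Proposition~\ref{prop:max} is the maximum principle.
  \item Theorem~\ref{thm:main}, the cone equality, is deduced in Section~\ref{sec:proof}.
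\end{itemize}
Section~\ref{sec:consequences}, which is not needed for the theorem, recovers further results of~\cite{JS}.
\begin{itemize}
  \item Corollaries~\ref{cor:connected} and~\ref{cor:containment} give the connectivity by $f$-preserving flips and the basic containment of Bruhat cones.
  \item Corollaries~\ref{cor:local} and~\ref{cor:nested} give the local cones and the nesting of brick polyhedra.
\end{itemize}

\section{Background on reduced words and flips}
\label{sec:background}

This section fixes the notation, which largely agrees with that of~\cite{JS}.

\subsection{Roots and Bruhat order}

Let $(W,\sref)$ be a finite Coxeter system with length function~$\ell$, identity~$e$ and longest element~$\wo$.
It acts on a Euclidean space~$V$ with roots $\Phi = \Phi^+ \sqcup \Phi^-$ and simple roots~$\alpha_s$ for $s \in \sref$.
For a root~$\beta$, let~$s_\beta$ be its reflection and let~$|\beta|$ be the positive one of~$\pm\beta$.
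We write~$\leq$ for the Bruhat order and~$\prec$ for its cover relation.
The \Dfn{Demazure product} $\Dem(\Q)$ of a word~$\Q$ is the largest product of a subword of~$\Q$.
For a reduced word, it is the ordinary product.
We use the following facts, see~\cite[Chapters~1, 2 and~4]{BB}, \cite[Chapter~1]{Hum} and~\cite[Section~3]{KM}.
\begin{itemize}
  \item[(F1)] If $x = t_1\cdots t_p$ is a reduced expression, then the roots $t_1\cdots t_{k-1}(\alpha_{t_k})$ are distinct and form the set
  $\Inv(x) = \Phi^+ \cap x(\Phi^-) = \{\beta \in \Phi^+ \mid \ell(s_\beta x) < \ell(x)\}$.
  \item[(F2)] We have $s(\Phi^+) = (\Phi^+ \setminus \{\alpha_s\}) \cup \{-\alpha_s\}$ for $s \in \sref$.
  If a linear functional~$g$ vanishes on no root, then $\{\beta \in \Phi \mid g(\beta) > 0\} = z(\Phi^+)$ for some $z \in W$.
  \item[(F3)] A word~$\Q$ contains a reduced word for~$x$ if and only if $x \leq \Dem(\Q)$.
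  \item[(F4)] The map $x \mapsto x^{-1}\wo$ reverses the Bruhat order, and $\ell(x) + \ell(x^{-1}\wo) = \ell(\wo)$.
\end{itemize}

A vector $\lambda \in V$ is \Dfn{dominant} if $\langle \lambda,\gamma\rangle \geq 0$ for all $\gamma \in \Phi^+$.
Fix a vector~$\rho$ for which all these inequalities are strict.
For dominant~$\lambda$ and $\beta \in x(\Phi^+)$ we have
\begin{equation}
\label{eq:reflect}
  x\lambda - s_\beta x\lambda = \frac{2\langle \lambda, x^{-1}\beta\rangle}{\langle\beta,\beta\rangle}\,\beta \ \in\ \RR_{\geq 0}\,\beta,
\end{equation}
and the coefficient is positive if $\lambda = \rho$.

For a finite set $X \subseteq V$, let $\cone X$ be the set of its non-negative linear combinations.
By the Farkas lemma, a vector lies in $\cone X$ if and only if every linear functional that is non-negative on~$X$ is non-negative on this vector.
The \Dfn{Bruhat cone} of an interval $[x,y]$ is
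\[
  \Cp(x,y) = \cone\Ep(x,y), \qquad\text{where}\quad \Ep(x,y) = \{\beta \in \Phi^+ \mid x \prec s_\beta x \leq y\}.
\]

\subsection{Subword complexes and flips}

Let $\Q = \s_1\dots\s_m$ and $w \leq \Dem(\Q)$.
The facets of the \Dfn{subword complex} $\SC(\Q,w)$ are the sets $I \subseteq \{1,\dots,m\}$ for which the letters outside~$I$ form a reduced word for~$w$.
For any set~$I$ of positions and $0 \leq k \leq m$, the \Dfn{prefix} $\pi_k(I) \in W$ is the ordered product of the~$s_j$ with $j \leq k$ and $j \notin I$.
The \Dfn{root function} and the \Dfn{root configuration} are
\[
  \rt(I,k) = \pi_{k-1}(I)\,\alpha_{s_k}, \qquad \Rt(I) = \{\rt(I,i) \mid i \in I\}.
\]
Multiplicities in $\Rt(I)$ play no role here.
For a facet~$I$, the roots $\rt(I,j)$ with $j \notin I$ list $\Inv(w)$ without repetition by~(F1).
Applied to a prefix, (F1) gives for every $\gamma \in \Phi^+$ that
\begin{equation}
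\label{eq:side}
  \gamma \in \pi_k(I)(\Phi^-) \iff \gamma = \rt(I,j) \text{ for some } j \notin I \text{ with } j \leq k.
\end{equation}
A position $i \in I$ is \Dfn{flippable} if $|\rt(I,i)| = \rt(I,j)$ for some $j \notin I$.
This~$j$ is unique, and the \Dfn{flip} of~$i$ replaces~$I$ by $(I \setminus \{i\}) \cup \{j\}$.
The next lemma is known, see~\cite[Lemmas~3.3 and~3.6]{CLS}, \cite[Lemma~4.4]{PS} and~\cite[Lemma~3.11]{JS}.

\begin{lemma}
\label{lem:flip}
  Let~$I$ be a facet of $\SC(\Q,w)$, let $i \in I$ and let $\beta = \rt(I,i)$.
  \begin{itemize}
    \item[(a)] If~$i$ is not flippable, then $\beta \in \Ep(w,\Dem(\Q))$.
    \item[(b)] If~$i$ is flippable, then its flip $J = (I \setminus \{i\}) \cup \{j\}$ is a facet.
    We have $j < i$ if and only if $\beta \in \Phi^-$, and
    \[
      \pi_k(J) = \begin{cases}
                   s_\beta\,\pi_k(I) & \text{if } \min(i,j) \leq k < \max(i,j),\\
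                   \pi_k(I)          & \text{otherwise.}
                 \end{cases}
    \]
    In particular, $\rt(J,j) = -\beta$, and flipping~$j$ in~$J$ gives back~$I$.
    \item[(c)] In the situation of~{\rm(b)}, we have $\pi_k(I)\lambda - \pi_k(J)\lambda \in \RR_{\geq 0}\,\beta$ for all~$k$ and all dominant~$\lambda$.
    This difference is non-zero for $\lambda = \rho$ and $k = \min(i,j)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Adding a position~$p$ to a set~$X$, or removing it, multiplies the prefixes $\pi_k(X)$ with $k \geq p$ on the left by $s_{\rt(X,p)}$ and keeps the others.
  Moreover $\beta \in \pi_{i-1}(I)(\Phi^+)$, so by~\eqref{eq:side} the root~$\beta$ is negative if and only if $|\beta| = \rt(I,j)$ for some $j \notin I$ with $j < i$.

  In~(a) we thus have $\beta \in \Phi^+ \setminus \Inv(w)$, so $\ell(s_\beta w) > \ell(w)$.
  The letters outside $I \setminus \{i\}$ form a word of length $\ell(w)+1$ for $s_\beta w$.
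  Hence $w \prec s_\beta w \leq \Dem(\Q)$.

  The formula in~(b) follows by changing first the larger and then the smaller of the positions $i,j$.
  It gives $\pi_m(J) = w$, and~$J$ is a facet because $|J| = |I|$.

  For~(c), note that $\beta \in \pi_k(I)(\Phi^+)$ both for $i \leq k < j$ and for $j \leq k < i$, by~\eqref{eq:side} with $\gamma = |\beta|$.
  Now apply~\eqref{eq:reflect}.
\end{proof}

\section{Bruhat cones from flips in subword complexes}
\label{sec:cones}

This section proves the following theorem.

\begin{theorem}[{Jahn--Stump~\cite[Theorem~3.1]{JS}}]
\label{thm:main}
  For every word~$\Q$ in~$\sref$ and every $w \leq \Dem(\Q)$, we have
  \[
    \Cp(w,\Dem(\Q)) = \bigcap_{I \text{ facet of } \SC(\Q,w)} \cone\Rt(I).
  \]
\end{theorem}

\subsection{Uniqueness of facets in a positive system}

We start with the lemma taken from~\cite{JS,BCCP}, for which we claim no novelty.

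\begin{lemma}
\label{lem:unique}
  For each $z \in W$, at most one facet~$I$ of $\SC(\Q,w)$ satisfies $\Rt(I) \subseteq z(\Phi^+)$.
\end{lemma}

\begin{proof}
  We use induction on $\ell(z)$.
  If $z = e$, then all roots $\rt(I,k)$ are positive, so $k \in I$ if and only if $\pi_k(I)\alpha_{s_k} \in \Phi^+$.
  Starting from $\pi_m(I) = w$, this determines~$I$ from right to left.

  Otherwise, write $z = z's$ with $s \in \sref$ and $\ell(z') < \ell(z)$, and put $\gamma = z'\alpha_s \in \Phi^+$.
  By~(F2),
  \[
    z'(\Phi^+) = s_\gamma z(\Phi^+) = \big(z(\Phi^+) \setminus \{-\gamma\}\big) \cup \{\gamma\}, \qquad \gamma \notin z(\Phi^+).
  \]
  It suffices to map the facets~$I$ with $\Rt(I) \subseteq z(\Phi^+)$ injectively to facets~$I'$ with $\Rt(I') \subseteq z'(\Phi^+)$.
  If $-\gamma \notin \Rt(I)$, take $I' = I$.
  If not, flip the last position $i \in I$ with root $-\gamma$ to get $I' = (I \setminus \{i\}) \cup \{j\}$.
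  By Lemma~\ref{lem:flip}, this flip exists, $\rt(I',j) = \gamma$, and all positions of~$I$ with root~$-\gamma$ lie in $\{j+1,\dots,i\}$.
  The flip applies~$s_\gamma$ to the roots in this range and keeps the others.
  Hence $\Rt(I') \subseteq z'(\Phi^+)$.

  In the first case $\gamma \notin \Rt(I')$.
  In the second case~$j$ is the first position of~$I'$ with root~$\gamma$, and flipping it gives back~$I$.
  So~$I'$ determines~$I$.
\end{proof}

\subsection{A maximum principle for prefixes}

For a linear functional $f : V \to \RR$, let $\SC_f(\Q,w)$ be the set of facets~$I$ such that~$f$ is non-negative on $\Rt(I)$.

\begin{proposition}
\label{prop:max}
  Let~$f$ be non-negative on $\Ep(w,\Dem(\Q))$.
  Then $\SC_f(\Q,w)$ is non-empty, and every $I \in \SC_f(\Q,w)$ satisfies
  \[
    f\big(\pi_k(I)\lambda\big) \geq f\big(\pi_k(J)\lambda\big)
  \]
  for all facets~$J$ of $\SC(\Q,w)$, all $0 \leq k \leq m$ and all dominant~$\lambda$.
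\end{proposition}

\begin{proof}
  Put $g = f + \varepsilon\langle\rho,\cdot\rangle$, with $\varepsilon > 0$ so small that~$g$ has the sign of~$f$ on all roots outside $\ker f$.
  Then~$g$ vanishes on no root and is positive on $\Ep(w,\Dem(\Q))$.

  Start at any facet~$J$.
  As long as the current facet contains a position whose root~$\beta$ has $g(\beta) < 0$, flip it, which is possible by Lemma~\ref{lem:flip}(a).
  By Lemma~\ref{lem:flip}(c), each flip strictly increases $\sum_k g(\pi_k(\cdot)\rho)$.
  So we arrive at a facet~$K$ with~$g$ positive on $\Rt(K)$.
  It lies in $\SC_f(\Q,w)$, and by~(F2) and Lemma~\ref{lem:unique} it does not depend on~$J$.
  Every flipped root has $f(\beta) \leq 0$, so Lemma~\ref{lem:flip}(c) also gives
  \[
    f\big(\pi_k(K)\lambda\big) \geq f\big(\pi_k(J)\lambda\big).
  \]

  Now run the same process from $I \in \SC_f(\Q,w)$.
  The first flipped root has $f(\beta) = 0$, so $f \circ s_\beta = f$.
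  This flip therefore keeps all functionals $f \circ \pi_k(\cdot)$, and with them all values $f(\rt(\cdot,k))$.
  The entering position has root~$-\beta$, so the new facet is again in $\SC_f(\Q,w)$.
  Repeating the argument gives $f \circ \pi_k(I) = f \circ \pi_k(K)$ for all~$k$, and the inequality follows.
\end{proof}

\subsection{The two inclusions}
\label{sec:proof}

The first assertion of the proposition gives one inclusion.
The second, applied to a longer word, gives the other.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let~$\mu$ lie in every $\cone\Rt(I)$, and let~$f$ be non-negative on $\Ep(w,\Dem(\Q))$.
  By Proposition~\ref{prop:max}, $f$ is non-negative on some $\Rt(I)$, so $f(\mu) \geq 0$.
  Hence $\mu \in \Cp(w,\Dem(\Q))$.

  Conversely, let $\beta \in \Ep(w,\Dem(\Q))$, let~$I$ be a facet, and let~$f$ be non-negative on $\Rt(I)$.
  We have to show that $f(\beta) \geq 0$.
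  Put $v = s_\beta w$ and let~$\PP$ be a reduced word for $w^{-1}\wo$.
  We compare two facets of the complex $\SC(\Q\PP,\wo)$.
  \begin{itemize}
    \item By~(F4), the set~$I$ is itself a facet of this complex.
    Its root configuration is unchanged, and $\pi_m(I) = w$.
    \item We have $v \leq \Dem(\Q)$ and $v^{-1}\wo \leq w^{-1}\wo$.
    By~(F3), the word~$\Q$ contains a reduced word for~$v$, and~$\PP$ contains one for $v^{-1}\wo$.
    Together they form a reduced word for~$\wo$, whose complement is a facet~$J$ with $\pi_m(J) = v$.
  \end{itemize}
  Since $\Ep(\wo,\wo)$ is empty, Proposition~\ref{prop:max} applies to~$f$ and $\SC(\Q\PP,\wo)$.
  With $k = m$ it gives $f(w\rho - v\rho) \geq 0$.
  Finally, $\beta \in \Phi^+ \setminus \Inv(w) \subseteq w(\Phi^+)$, so $w\rho - v\rho$ is a positive multiple of~$\beta$ by~\eqref{eq:reflect}.
\end{proof}

\begin{example}[Type $A_2$]
  We revisit~\cite[Example~3.15]{JS}, writing words as sequences of indices.
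  Let $\Q = 1212$ and $w = 12$.
  The only atom is $v = \wo$, with label~$\alpha_2$.
  This root does not occur in the root configuration $\{\alpha_1+\alpha_2,\,-\alpha_1\}$ of the facet $I = \{2,3\}$.
  The extended word is $\Q\PP = 12121$, and we may take $J = \{4,5\}$.
  If~$f$ is positive on $\Rt(I)$, the process in Proposition~\ref{prop:max} is
  \[
    J = \{4,5\} \xrightarrow{\ -\alpha_2\ } \{3,4\} \xrightarrow{\ -\alpha_1-\alpha_2\ } \{2,3\} = I,
  \]
  where the arrows carry the flipped roots.
  For $\rho = \alpha_1+\alpha_2$ we find $\pi_4(I)\rho - \pi_4(J)\rho = \alpha_2$, which is the sum of the two roots in $\Rt(I)$.
\end{example}

\section{Consequences for Bruhat cones and brick polyhedra}
\label{sec:consequences}

All statements in this section are due to Jahn and Stump.
We show how they follow from Section~\ref{sec:cones}.

\subsection{Connectivity and containment of Bruhat cones}

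The flip of $i \in I$ is \Dfn{$f$-preserving} if $f(\rt(I,i)) = 0$.
The following is the connectivity statement in~\cite[Corollary~3.24]{JS}, the result that settled~\cite[Conjecture~7.1]{PS}.

\begin{corollary}
\label{cor:connected}
  If~$f$ is non-negative on $\Ep(w,\Dem(\Q))$, then $\SC_f(\Q,w)$ is closed under $f$-preserving flips and connected by them.
\end{corollary}

\begin{proof}
  The last paragraph of the proof of Proposition~\ref{prop:max} shows that such flips stay in $\SC_f(\Q,w)$ and lead from each of its members to the same facet~$K$.
\end{proof}

The containment that drives the induction in~\cite{JS} now comes after the theorem.

\begin{corollary}[{\cite[Theorem~3.4]{JS}}]
\label{cor:containment}
  If $s \in \sref$ and $x \leq y \prec sy$, then $\Cp(x,sy) \subseteq \Cp(x,y) + \RR_{\geq 0}\,\alpha_s$.
\end{corollary}

\begin{proof}
  Let~$f$ be non-negative on the right-hand side and let~$\Q$ be a reduced word for~$y$.
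  Proposition~\ref{prop:max} provides a facet $I \in \SC_f(\Q,x)$.
  Adding the new first position to~$I$ gives a facet of $\SC(\s\Q,x)$ with root configuration $\{\alpha_s\} \cup \Rt(I)$.
  By Theorem~\ref{thm:main}, $f$ is non-negative on $\Cp(x,sy)$.
\end{proof}

\subsection{Local cones and nesting of brick polyhedra}

Let~$\omega_s$ for $s \in \sref$ be the fundamental weights.
They are dominant and satisfy $\langle\omega_s,\alpha_s\rangle > 0$.
Following~\cite[Section~4]{JS}, the \Dfn{brick vector} of a facet~$I$ and the \Dfn{brick polyhedron} of $\SC(\Q,w)$ are
\[
  \bv(I) = -\sum_{k=1}^m \pi_{k-1}(I)\,\omega_{s_k}, \qquad
  \BP(\Q,w) = \conv\{\bv(I) \mid I \text{ facet}\} + \Cp(w,\Dem(\Q)).
\]

\begin{corollary}[{\cite[Theorem~4.4]{JS}}]
\label{cor:local}
  For every facet~$I$, the cone generated by $\BP(\Q,w) - \bv(I)$ is $\cone\Rt(I)$.
\end{corollary}

\begin{proof}
  The first cone is generated by $\Ep(w,\Dem(\Q))$ and the differences $\bv(J) - \bv(I)$ for all facets~$J$.
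  A functional that is non-negative on $\Rt(I)$ is non-negative on $\Ep(w,\Dem(\Q))$ by Theorem~\ref{thm:main}, and then on the differences by Proposition~\ref{prop:max}.
  This gives one inclusion.

  For the other, let $i \in I$ and $\beta = \rt(I,i)$.
  By Lemma~\ref{lem:flip}, either $\beta \in \Ep(w,\Dem(\Q))$, or there is a flip $J = (I \setminus \{i\}) \cup \{j\}$ and every summand of
  \[
    \bv(J) - \bv(I) = \sum_{k=1}^m \big(\pi_{k-1}(I)\,\omega_{s_k} - \pi_{k-1}(J)\,\omega_{s_k}\big)
  \]
  lies in $\RR_{\geq 0}\,\beta$.
  For $k = \max(i,j)$ we have $\pi_{k-1}(J) = s_\beta\pi_{k-1}(I)$ and $\pi_{k-1}(I)\alpha_{s_k} = \pm\beta$, so this summand is non-zero.
  Thus~$\beta$ is a positive multiple of $\bv(J) - \bv(I)$.
\end{proof}

\begin{corollary}[{\cite[Theorem~4.21]{JS}}]
\label{cor:nested}
  If $s \in \sref$ and $w \prec ws \leq \Dem(\Q)$, then $\BP(\Q,ws) \subseteq \BP(\Q,w)$.
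\end{corollary}

\begin{proof}
  Suppose that an inequality $f \geq c$ holds on $\BP(\Q,w)$.
  Then~$f$ is non-negative on $\Ep(w,\Dem(\Q))$, so there is a facet $I \in \SC_f(\Q,w)$.
  The same set lies in $\SC_f(\Q\s,ws)$.
  By Theorem~\ref{thm:main}, $f$ is non-negative on $\Ep(ws,\Dem(\Q\s))$, which contains $\Ep(ws,\Dem(\Q))$.
  Given a facet~$J$ of $\SC(\Q,ws)$, apply Proposition~\ref{prop:max} to the facets~$I$ and $J \cup \{m+1\}$ of $\SC(\Q\s,ws)$.
  We get $f(\bv(J)) \geq f(\bv(I)) \geq c$, where both brick vectors are formed with the word~$\Q$.
  So $f \geq c$ holds on $\BP(\Q,ws)$ as well.
\end{proof}

\end{document}
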